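\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\kk{\mathbf{k}}
\newcommand\PP{\mathbb{P}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\rk{\operatorname{rk}}
\newcommand\im{\operatorname{im}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\gb[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Irreducibility of symplectic instanton moduli]{Irreducibility of the moduli space of symplectic instantons on $\PP^3$ in a linear range of charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_{n,r}$ be the moduli space of symplectic instanton bundles of rank $2r$ and charge $n$ on $\PP^3$. We prove that for $r\le n\le\frac{11}{4}r$ the whole space $I_{n,r}$ is an irreducible and reduced local complete intersection of the expected dimension $4n(r+1)-r(2r+1)$. No tameness or parity condition is imposed. The range is optimal up to a constant factor: $I_{n,r}$ is reducible for all $r\ge2$ and $n\ge\frac{23}{5}r+7$. We also show that for large charge even the tame locus can be reducible, contrary to a theorem of Bruzzo, Markushevich and Tikhomirov.
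\end{abstract}

\maketitle

\section{Introduction}

A \emph{symplectic $(n,r)$-instanton} is a vector bundle $E$ of rank $2r$ on $\PP^3$ with a symplectic form, such that
\[
c_2(E)=n,\qquad h^0(E)=h^1(E(-2))=0 .
\]
Such bundles exist exactly when $n\ge r$. Every component of their moduli space $I_{n,r}$ has dimension at least the \emph{expected dimension}
\[
\delta(n,r)=4n(r+1)-r(2r+1).
\]

The case $r=1$ is that of mathematical instantons; see \cite{CTT,T} for its history. Coand\u{a}, Tikhomirov and Trautmann \cite{CTT} used higher rank symplectic instantons of small charge in their proof that $I_{5,1}$ is irreducible. For general $r\ge2$ the closest work is that of Bruzzo, Markushevich and Tikhomirov. They impose an open condition, called (*) in \cite{BMT1} and tameness in \cite{BMT2}, and consider the union $I^*_{n,r}$ of the components whose general point satisfies it. The main theorem of \cite{BMT1} asserts that $I^*_{n,r}$ is irreducible of dimension $\delta(n,r)$ when $n\equiv r\pmod 2$, and \cite{BMT2} treats the other parity. Neither paper excludes further components when $n>r$. The work \cite{HT} on higher rank instantons without a symplectic form is likewise restricted to an open subset of the moduli space.

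Our main result, Theorem \ref{main}, concerns the whole space:
\begin{quote}\em
If $r\le n\le\frac{11}{4}r$, then $I_{n,r}$ is an irreducible and reduced local complete intersection of dimension $\delta(n,r)$. If moreover $3n\le 8r+10$, it is unirational.
\end{quote}
One would like to have irreducibility for all $n\ge r$, but a linear bound on the charge is necessary. By Theorem \ref{reducible}, $I_{n,r}$ is reducible whenever $r\ge2$ and $n\ge\frac{23}5r+7$. Tameness does not repair this. Theorem \ref{tame} gives, for every $r\ge3$, infinitely many $n$ for which $I^*_{n,r}$ has components of different dimensions. So the main theorem of \cite{BMT1} does not hold in its full stated range; Remark \ref{gap} locates the step that fails. We use none of the irreducibility statements of \cite{T,BMT1,BMT2}. We do not determine the exact threshold: the strip $\frac{11}4r<n<\frac{23}5r+7$ is left open.

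The proof of irreducibility is a point count over finite fields, a strategy used for other moduli spaces in \cite{BV}. An identity of Delsarte and Goethals \cite{DG} replaces the rank condition that defines instantons by a rank condition on the orthogonal linear space. A similar duality between linear sections of Pfaffian varieties appears in \cite{BL}. On the dual side only an upper bound for a dimension is needed, and we obtain it from Kronecker's classification of pencils.

Section \ref{notation} fixes notation, and Section \ref{general} recalls the description of instantons by hyperwebs of quadrics. Section \ref{explicit} constructs three families of instantons and proves the two reducibility theorems. Section \ref{irred} contains the main theorem and its proof.

\section{Notation and conventions}\label{notation}

We work over an algebraically closed field $\kk$ of characteristic $0$, and always assume $n\ge r\ge1$. Let $\PP^3=P(V)$, and fix a decomposition $V=\kk e_0\oplus V'$. Let $H=H_n$ be a vector space of dimension $n$. The space of \emph{hyperwebs of quadrics} is
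\[
\mathbf S_n=S^2H^\vee\otimes\wedge^2V^\vee\subset\wedge^2(H\otimes V)^\vee .
\]
Its annihilator in $\wedge^2(H\otimes V)$ is $\wedge^2H\otimes S^2V$. Bilinear forms are identified with the corresponding linear maps. We write $S_k$ for the space of binary forms of degree $k$, with $S_{-1}=0$, and put $x_+=\max(x,0)$.

The dimension of a constructible set is the largest dimension of a component. We use two standard facts about closed cones.
\begin{itemize}
\item[(C1)] If $Z$ is a closed cone in a vector space $W$ and $W'\subset W$ is a subspace, then $\codim_WZ\ge\codim_{W'}(Z\cap W')$.
\item[(C2)] Dimension is upper semicontinuous in a family of closed cones.
\end{itemize}

\section{Generalities on hyperwebs and definition of $X_{n,r}$}\label{general}

Let $MI_{n,r}\subset\mathbf S_n$ be the scheme of hyperwebs $A$ of rank $2n+2r$ whose kernel contains no nonzero decomposable tensor $x\otimes v$. Its scheme structure is given by Pfaffians. Each such $A$ defines an instanton, the cohomology of the monad
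\[
H\otimes\mathcal O(-1)\to(H\otimes V/\ker A)\otimes\mathcal O\to H^\vee\otimes\mathcal O(1).
\]
This identifies the $GL(H)$-orbits in $MI_{n,r}$ with the isomorphism classes of symplectic $(n,r)$-instantons \cite[Section 2]{CTT}. As in \cite[Section 3]{BMT1}, $I_{n,r}$ is the quotient stack of $MI_{n,r}$ by $GL(H)/\{\pm1\}$. The components of $MI_{n,r}$ and $I_{n,r}$ correspond to each other, and their dimensions differ by $n^2$.

The skew forms of rank at most $2n+2r$ on $H\otimes V$ form an irreducible variety of codimension $\binom{2n-2r}2$. At a form $A$ of rank exactly $2n+2r$ it is smooth, with conormal space $\wedge^2\ker A$. Since
\[
\dim\mathbf S_n-\binom{2n-2r}2=n^2+\delta(n,r),
\]
this gives the following known lemma (see \cite[Section 2]{CTT}).

\begin{lemma}\label{local}
The scheme $MI_{n,r}$ is locally defined in $\mathbf S_n$ by $\binom{2n-2r}2$ equations. It is smooth of dimension $n^2+\delta(n,r)$ at $A$ if $\wedge^2\ker A\cap(\wedge^2H\otimes S^2V)=0$.
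\end{lemma}

The decomposition of $V$ lets us write $A=(B,C)$ with
\[
B\in\mathbf B_n=S^2H^\vee\otimes V'^\vee,\qquad C\in\mathbf C_n=S^2H^\vee\otimes\wedge^2V'^\vee .
\]
Here $C$ is the restriction of $A$ to $H\otimes V'$, and $B:H\otimes V'\to H^\vee$ is the pairing with the isotropic subspace $H\otimes e_0$. The map $B$ is surjective if and only if $\ker A\cap(H\otimes e_0)=0$. In that case $\rk A=2n+\rk(C|_{\ker B})$. Therefore $MI_{n,r}$ is an open subset of
\begin{equation}\label{X}
X_{n,r}=\{(B,C)\mid B\text{ is surjective},\ \rk(C|_{\ker B})\le2r\}.
\end{equation}
By the codimension count above, every component of $X_{n,r}$ has dimension at least $n^2+\delta(n,r)$.

\begin{definition}[\cite{BMT1,BMT2}]
A hyperweb $A\in MI_{n,r}$ is \emph{tame} if it is nondegenerate on $H'\otimes V$ for some subspace $H'\subset H$ of dimension $\lfloor(n+r)/2\rfloor$. This is an open condition. The union of the components of $I_{n,r}$ that contain a tame point is denoted by $I^*_{n,r}$.
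\end{definition}

\section{Explicit families of symplectic instantons}\label{explicit}

\subsection{Example: sums of instantons of rank 2}\label{sums}
We begin with the classical special 't Hooft bundles. Take $H=S_{m-1}$ and $V=S_1\otimes\kk^2$. The middle coefficient of the product is a nondegenerate symmetric form on $S_m$. Together with the determinant on $\kk^2$, it gives a symplectic form on $S_m\otimes\kk^2$. Let $A_m$ be its pull-back under the multiplication map $H\otimes V\to S_m\otimes\kk^2$. This map is surjective and kills no nonzero decomposable tensor, so $A_m\in MI_{m,1}$. Put
\[
A_{n,r}=A_{n-r+1}\oplus A_1^{\oplus(r-1)}\in MI_{n,r}.
\]

\begin{proposition}\label{basic}
The scheme $MI_{n,r}$ is smooth of dimension $n^2+\delta(n,r)$ at $A_{n,r}$. If $n\equiv r\pmod2$, then $A_{n,r}$ is tame.
\end{proposition}

\begin{proof}
Since $A_1$ is nondegenerate, it suffices to treat $A_m$. Write the elements of $H\otimes V$ as pairs of polynomials in $z,x$, of degree less than $m$ in $z$ and at most $1$ in $x$. The kernel of $A_m$ consists of the pairs divisible by $z-x$. So an element of $\ker A_m\otimes\ker A_m$ is a $2\times2$ matrix with entries $(z-x)(z'-x')p_{ij}(z,z')$. It is symmetric in the two factors $V$ when
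\[
(z-x)(z'-x')p_{ij}=(z-x')(z'-x)p_{ji}.
\]
Setting $x=z$ gives $p_{ji}=0$, and Lemma \ref{local} applies.

If $m$ is odd, take $H'=\langle1,z^2,\dots,z^{m-1}\rangle$. Then $H'\otimes S_1\to S_m$ is bijective, so $A_m$ is tame.
\end{proof}

\subsection{Example: hyperwebs of small rank on a plane}
Tyurin observed that the rank condition alone can have components of excess dimension if decomposable tensors are allowed in the kernel (see \cite[Section 2]{CTT}). The next family has excess dimension and consists of instantons.

\begin{theorem}\label{reducible}
Let $r\ge2$ and $n\ge\frac{23}5r+7$. Then
\[
\dim I_{n,r}-\delta(n,r)\ge\tfrac1{18}\bigl(9n^2-(48r+57)n+31r^2+18r\bigr)>0,
\]
and $I_{n,r}$ is reducible.
\end{theorem}

\begin{proof}
Write $r=3c+j$ with $0\le j\le2$, and fix a basis $\eta_1,\eta_2,\eta_3$ of $\wedge^2V'^\vee$. Consider the pairs $(H',C)$ in which $H'\subset H$ has codimension $c$ and $C\in\mathbf C_n$ restricts on $H'\otimes V'$ to $\sum_{k\le j}\chi_k^2\otimes\eta_k$, for some linear forms $\chi_k$. They form an irreducible family of dimension
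\[
e=(c+j)(n-c)+3\Bigl(cn-\binom c2\Bigr).
\]
For each pair, $\rk C\le6c+2j=2r$, and equality forces $\ker C\subset H'\otimes V'$.

Choose $\phi_k,\psi_{ki},\chi_k$ to be part of a basis of $H^\vee$, and put
\[
C_0=\sum_{k\le c}\sum_{i\le3}\phi_k\psi_{ki}\otimes\eta_i+\sum_{k\le j}\chi_k^2\otimes\eta_k,\qquad H'=\bigcap_k\ker\phi_k .
\]
Then $\rk C_0=2r$. For each vector $x\in H'$ of the dual basis, $\ker C_0$ contains a nonzero tensor $x\otimes v$. Hence $C_0$ determines $H'$. So the map $(H',C)\mapsto C$ is generically finite, and the hyperwebs $(B,C)$ with arbitrary $B$ form an irreducible family of dimension $3\binom{n+1}2+e$. They all have rank at most $2n+2r$.

We show that $A=(B,C_0)$ lies in $MI_{n,r}$ for general $B$. For fixed $x\ne0$, the condition $B^\vee x\in\im C_0$ has codimension $3n-2r\ge n$ in $\mathbf B_n$. So for general $B$ it holds for no $x\neq0$. Then $\ker A=\ker B\cap\ker C_0$, and this space has dimension $2n-2r$.

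The decomposable tensors in $\ker C_0$ form a subset of $P(H)\times P(V')$ of dimension at most $n-1$. Indeed, if $c\ge1$, the equation $C_0(x\otimes v)=0$ imposes at least three conditions on $x$ for every $v\neq0$. If $r=2$, it imposes two conditions for all but two points $[v]$. The equation $B(x\otimes v)=0$ imposes $n$ conditions on $B$, so a general $B$ kills none of these tensors. Thus $A\in MI_{n,r}$.

It follows that $\dim MI_{n,r}\ge3\binom{n+1}2+e$. The stated bound follows from $4c+j\ge(4r-2)/3$ and $\frac52c^2+jc\le\frac5{18}r^2$. For $n=\frac{23}5r+x$, the expression in parentheses equals
\[
\tfrac{16}{25}r^2+\tfrac15(174x-1221)r+x(9x-57),
\]
which is positive for $x\ge7$. By Proposition \ref{basic}, there is also a component of dimension $\delta(n,r)$.
\end{proof}

\subsection{Example: a tame family of excess dimension}

\begin{theorem}\label{tame}
Let $r\ge3$, $n\ge5r+7$ and $n+r\equiv0\pmod4$. Then $I^*_{n,r}$ has a component of dimension $\delta(n,r)$, and a component of dimension at least
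\[
\delta(n,r)+\tfrac14(2n^2-11nr+7r^2-13n+7r)>\delta(n,r).
\]
For example, $I^*_{25,3}$ has components of dimension $379$ and of dimension at least $425$.
\end{theorem}

\begin{proof}
The first component is given by Proposition \ref{basic}. For the second, write $n+r=4c$, so that $c\ge r$. Let $H'\subset H$ have dimension $n-c=3c-r\ge2c$. Consider the hyperwebs $A$ for which $H'\otimes V$ is isotropic. Such an $A$ induces a map
\[
G:H'\otimes V\to(H/H')^\vee\otimes V^\vee,
\]
which can be any element of $\Hom(H',(H/H')^\vee)\otimes\wedge^2V^\vee$. A general $G$ has the following properties.
\begin{itemize}
\item[(a)] It is bijective on $H''\otimes V$ for some subspace $H''\subset H'$ of dimension $c$.
\item[(b)] Its kernel does not lie in $H'''\otimes V$ for any proper subspace $H'''\subset H'$.
\item[(c)] Its kernel contains no nonzero decomposable tensor.
\end{itemize}
The conjunction of (a) and (b) is open. It holds for the block matrix $(1_c\otimes\omega_1,\,1_c\otimes\omega_2,\,0)$, where $\omega_1,\omega_2$ are non-proportional symplectic forms on $V$. For (c), each equation $G(x\otimes v)=0$ imposes $3c$ conditions on $G$, while $\dim(P(H')\times\PP^3)=3c-r+2<3c$.

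As $G$ is surjective, $\ker A=\ker G$, and $\rk A=8c=2n+2r$. So $A\in MI_{n,r}$ by (c). Adding to $H''$ a complement of $H'$ gives a subspace of dimension $2c$ on which $A$ is nondegenerate. Thus $A$ is tame. By (b), $A$ determines $H'$. As $H'$ varies, we get a family of tame hyperwebs of codimension
\[
3(3c-r)(3c-r+1)-c(3c-r)
\]
in $\mathbf S_n$. Subtracting this from $\binom{2n-2r}2$ gives the stated excess. For $n=5r+x$, four times the excess is $2r^2+(9x-58)r+x(2x-13)$, which is positive for $x\ge7$.
\end{proof}

\begin{remark}\label{gap}
Theorem \ref{tame} contradicts \cite[Theorem 5.3]{BMT1}. The proof there uses a statement quoted from \cite[Theorem 7.2]{T}, namely that
\[
Z_m=\{(D,\phi)\mid D\text{ is invertible},\ \phi^\vee D\phi\in\mathbf S_m\}
\]
has dimension $4m(m+2)$. Here $D\in S^2H_m\otimes\wedge^2V$ and $\phi\in\Hom(H_m,H_m^\vee)\otimes\wedge^2V^\vee$. In this form the statement fails for $m=6$. Fix $L\subset H_6^\vee$ of dimension $3$, let $L\otimes V^\vee$ be isotropic for $D$, and let $\phi$ take values in $L\otimes V^\vee$. Then $\phi^\vee D\phi=0$, and these pairs depend on $90+108=198>192$ parameters.
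\end{remark}

\section{Irreducibility of $I_{n,r}$}\label{irred}

\subsection{Reduction of the irreducibility of $I_{n,r}$ to a dimension estimate}
Put $F=H^\vee$, and let $R$ be a vector space of even dimension $\rho>0$. Let $Q_{n,\rho}$ be the set of tuples $(\omega,b_1,b_2,b_3,b_4)$, where $\omega$ is a symplectic form on $R$ and the $b_i:F\to R$ are linear maps such that
\begin{equation}\label{Q}
\omega(b_ie,b_je)=0\quad\text{for all }e\in F\text{ and all }i,j,\qquad b_1F+b_2F+b_3F=R .
\end{equation}
The next estimate is proved in Subsection \ref{estimateproof}.

\begin{theorem}\label{estimate}
If $\rho\le\frac{14}{11}n$, then $\dim Q_{n,\rho}-\rho^2<\frac{15}{11}n\rho$.
\end{theorem}

We combine it with the following identity. Let $q$ be an odd prime power, and let $\gb ab$ be the Gaussian binomial coefficient with base $q^2$. It is zero for $0\le a<b$. For $a\ge b\ge0$ it is a positive integer, equal to $q^{2b(a-b)}(1+O(q^{-2}))$. Let $K$ be a vector space of dimension $2n$ over $\mathbb F_q$. Let $L\subset\wedge^2K^\vee$ be a subspace, with annihilator $L^\perp\subset\wedge^2K$. Then
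\begin{equation}\label{DG}
\frac1{|L|}\sum_{\alpha\in L}\gb{n-\frac12\rk\alpha}{n-r}
=q^{-(2n-1)(n-r)}\sum_{\sigma\in L^\perp}\gb{n-\frac12\rk\sigma}{r}.
\end{equation}
This is the binomial moment form of the MacWilliams identity of Delsarte and Goethals \cite{DG}; see also \cite{FBG}.

\begin{proposition}\label{Xirred}
If $4n\le11r$, then $X_{n,r}$ is irreducible of dimension $n^2+\delta(n,r)$.
\end{proposition}

\begin{proof}
For even $\rho$ with $0\le\rho\le2n-2r$, put
\[
W_\rho=\{(B,\sigma)\in\mathbf B_n\times(\wedge^2H\otimes S^2V')\mid\rk\sigma=\rho,\ \im\sigma\subset\ker B\}.
\]
Thus $W_0=\mathbf B_n$. We first show that
\begin{equation}\label{W}
\dim W_\rho<\dim\mathbf B_n+r\rho\qquad\text{for }\rho>0 .
\end{equation}
Choose a basis of $V'$. A skew form $\sigma$ of rank $\rho$ on $F\otimes V'^\vee=F^3$ is the pull-back of a symplectic form $\omega$ under a surjection $(b_1,b_2,b_3):F^3\to R$. These data are unique up to the free action of $GL(R)$. The form $\sigma$ lies in $\wedge^2H\otimes S^2V'$ exactly when \eqref{Q} holds for $i,j\le3$.

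Write $B=(B_1,B_2,B_3)\in(S^2F)^3$. Then $\im\sigma\subset\ker B$ if and only if $B$ lies in the kernel of
\[
(S^2F)^3\to F\otimes R,\qquad B\mapsto\textstyle\sum_ib_iB_i .
\]
The image of this map is spanned by the tensors $e\otimes b_ie$. So its cokernel is dual to the space of maps $b_4$ satisfying \eqref{Q}. Stratifying by the dimension of that space, we get
\[
\dim W_\rho\le\dim\mathbf B_n-n\rho+\dim Q_{n,\rho}-\rho^2 .
\]
As $\frac4{11}n\le r$ and $\rho\le2n-2r\le\frac{14}{11}n$, Theorem \ref{estimate} gives \eqref{W}.

The sets $X_{n,r}$ and $W_\rho$ are defined over $\mathbb Z[\frac12]$. Reduction modulo a sufficiently large prime preserves the number and the dimensions of their geometric components. Let $q$ run through the powers of such a prime. For surjective $B\in\mathbf B_n(\mathbb F_q)$, apply \eqref{DG} with $K=\ker B$ and with $L$ the image of $\mathbf C_n(\mathbb F_q)$ in $\wedge^2K^\vee$. The left side is at least the proportion of those $C$ with $\rk(C|_K)\le2r$. On the right side, $L^\perp=\wedge^2K\cap(\wedge^2H\otimes S^2V')$, and only forms of rank at most $2n-2r$ contribute. Summing over $B$ and using \eqref{W}, we obtain
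\begin{align*}
|X_{n,r}(\mathbb F_q)|&\le q^{\dim\mathbf C_n-\binom{2n-2r}2}\,(1+O(q^{-2}))\sum_\rho q^{-r\rho}\,|W_\rho(\mathbb F_q)|\\
&=q^{n^2+\delta(n,r)}(1+O(q^{-1})).
\end{align*}
The set $X_{n,r}$ is nonempty, and all its components have dimension at least $n^2+\delta(n,r)$. By the Lang--Weil estimate \cite{LW}, there is exactly one component, and it has this dimension.
\end{proof}

We can now deduce the main result.

\begin{theorem}\label{main}
Let $1\le r\le n\le\frac{11}4r$.
\begin{itemize}
\item[(i)] The moduli space $I_{n,r}$ is an irreducible and reduced local complete intersection of dimension $4n(r+1)-r(2r+1)$. If $n\equiv r\pmod2$, then $I^*_{n,r}=I_{n,r}$.
\item[(ii)] If moreover $3n\le8r+10$, then $MI_{n,r}$ is rational, and so $I_{n,r}$ is unirational.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{Xirred}, $MI_{n,r}$ is irreducible of dimension $n^2+\delta(n,r)$. By Lemma \ref{local}, it is then a local complete intersection. It has a smooth point by Proposition \ref{basic}, so it is reduced. That point is tame when $n\equiv r\pmod 2$.

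(ii) We use induction on $n-r$, with the induction step of \cite[Section 3]{CTT}. For $n=r$, the scheme $MI_{n,r}$ is open in $\mathbf S_n$. Otherwise it suffices, by Proposition \ref{Xirred}, to find a rational variety of hyperwebs of rank $2n+2r$ that meets $X_{n,r}$ and has dimension at least $n^2+\delta(n,r)$. Write $H_n=H_{n-1}\oplus\kk$ and
\[
A=\begin{pmatrix}A'&G\\-G^\vee&A''\end{pmatrix},\qquad A'\in\mathbf S_{n-1},\quad G\in H_{n-1}^\vee\otimes\wedge^2V^\vee,\quad A''\in\wedge^2V^\vee .
\]

If $n=r+1$, take $A'$ invertible, $G$ arbitrary, and $A''+G^\vee A'^{-1}G$ of rank $2$. This defines a rational variety of codimension $1$ in $\mathbf S_n$. It meets $X_{n,r}$, as one sees by taking $G=0$.

If $n\ge r+2$, take $A'\in MI_{n-1,r+1}$ and $G$ with $G^\vee(\ker A')=0$. There is then a unique $A''$ with $\rk A=\rk A'=2n+2r$. The admissible $G$ form a vector space of dimension at least
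\[
6(n-1)-4(2n-2r-4)=8r-2n+10 .
\]
Over the open set of those $A'$ where this dimension is minimal, we obtain a $GL(V)$-invariant vector bundle. It is rational by induction, and its dimension is at least $n^2+\delta(n,r)$. Suppose that it misses $X_{n,r}$. Then each of its members satisfies $G(v)\in A'(H_{n-1}\otimes v)$ for $v=e_0$, and hence, by invariance, for all $v$. So $G(v)=A'(x(v)\otimes v)$ for a morphism $x:\PP^3\to H_{n-1}$, which must be constant. These $G$ form a space of dimension $n-1<8r-2n+10$, a contradiction.
\end{proof}

\subsection{Proof of the dimension estimate}\label{estimateproof}
To prove Theorem \ref{estimate}, we fibre $Q_{n,\rho}$ over the triples $(\omega,b_1,b_2)$. On a fibre, all the equations \eqref{Q} are linear except the one that involves both $b_3$ and $b_4$.

\medskip\noindent\emph{Step 1: pencils.}
A pencil is a pair of linear maps $N=(b_1,b_2:F\to R)$. We write $N^*$ for its transpose, and $b(v)$ for the linear combination of the $b_i$ with coefficient vector $v$. By Kronecker's theorem (see \cite[VIII.7]{ARS}), $N$ is a direct sum of blocks of three kinds:
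\begin{itemize}
\item $P_k$ $(k\ge0)$, the two multiplications $S_{k-1}\to S_k$ by the variables $z_1,z_2$;
\item the transposes $P_p^*$ $(p\ge0)$;
\item Jordan blocks $J_m$ $(m\ge1)$, given in a suitable basis of $\kk^2$ by multiplication by $1$ and $z$ on $\kk[z]/(z^m)$.
\end{itemize}
The \emph{eigenvalue} of a Jordan block is the point $v\in\PP^1$ at which $b(v)$ is singular. The dimensions of the spaces of homomorphisms between blocks are
\begin{gather*}
\hom(P_k,P_{k'})=\hom(P_{k'}^*,P_k^*)=(k'-k+1)_+,\qquad\hom(P_k,P_p^*)=k+p,\\
\hom(P_k,J_m)=\hom(J_m,P_p^*)=m,
\end{gather*}
and $\hom(J_m,J_{m'})=\min(m,m')$ for equal eigenvalues. All the others vanish. Define
\begin{align*}
\Omega(N)&=\{\omega\in\wedge^2R^\vee\mid\omega(b_1e,b_2e)=0\text{ for all }e\},\\
T(N)&=\{\tau\in F^\vee\otimes R^\vee\mid\tau(e,b_1e)=\tau(e,b_2e)=0\text{ for all }e\}.
\end{align*}
Each of these spaces is a direct sum, with one summand for each block and one for each unordered pair of blocks. Put $\Delta(k,k')=(|k-k'|-1)_+$.

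\begin{lemma}\label{table}
The summands attached to single blocks vanish. Those attached to pairs have the following dimensions.
\[
\begin{array}{c|c|c|c}
(M,M')&\Omega(M,M')&T(M,M')&\hom(M,M')+\hom(M',M)\\\hline
(P_k,P_{k'})&k+k'+1&k+k'&2+\Delta(k,k')\\
(P_k,J_m)&m&m&m\\
(P_k,P_p^*)&(p-k)_+&(p+1-k)_+&k+p\\
(J_m,J_{m'})&\min(m,m')&\min(m,m')&2\min(m,m')\\
(J_m,P_p^*)&0&0&m\\
(P_p^*,P_{p'}^*)&0&0&2+\Delta(p,p')
\end{array}
\]
The fourth row refers to equal eigenvalues. For distinct eigenvalues its entries are $0$.
\end{lemma}

\begin{proof}
Polarizing the equations gives $T(M,M')\cong\Hom(M,M'^*)$. It also shows that $\Omega(M,M')$ is the space of pairings between the two target spaces with $\omega(b_1e,b_2e')=\omega(b_2e,b_1e')$.

For $M=P_k$, this condition says exactly that $\omega$, viewed as a map on $S_k$, extends to a homomorphism $P_{k+1}\to M'^*$. For $M=J_m$ we may assume $b_1=1$ on $M$, and we find $\Omega(M,M')\cong\Hom(J_m,M'^*)$. For $(P_p^*,P_{p'}^*)$, the condition says that $\omega\in S_{p-1}\otimes S_{p'-1}$ is killed by multiplication by $z_1z_2'-z_2z_1'$, so $\omega=0$. This gives the table.

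Finally, let $M=M'$ be $P_k$ or $J_m$. By the dimensions just found, all the pairings in question have the form $(f,g)\mapsto\lambda(fg)$ for a linear form $\lambda$. These are symmetric, so only the zero pairing lies in $\Omega(M)$ or $T(M)$. For $M=M'=P_p^*$ there are no nonzero pairings at all.
\end{proof}

We attach the following numbers to $N$:
\begin{itemize}
\item $s$ is the number of blocks $P_0$, $a$ is the number of blocks $P_k$ with $k\ge1$, and $c=a+s$;
\item $h$ is the sum of the indices of the blocks $P_k$, and $g=h-a$;
\item $d$ is the sum of $\Delta(k,k')$ over the unordered pairs of blocks $P_k,P_{k'}$ with $k,k'\ge1$;
\item $t$ is the total size of the Jordan blocks;
\item $y$ is the number of blocks $P_p^*$, $\kappa$ is the number of those with $p\ge1$, and $u$ is the sum of their indices.
\end{itemize}
All these numbers are nonnegative, $\kappa\le u$, and
\begin{equation}\label{nrho}
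n=h+t+u+y,\qquad\rho=h+t+u+c .
\end{equation}

\medskip\noindent\emph{Step 2: general position.}
For a point of $Q_{n,\rho}$, let $N=(b_1,b_2)$ and $\tau_i=\omega(b_i\,\cdot\,,\cdot)$. Then $\omega\in\Omega(N)$ and $\tau_3,\tau_4\in T(N)$.

\begin{lemma}\label{position}
The following conditions hold on a dense constructible subset of $Q_{n,\rho}$.
\begin{itemize}
\item[(i)] $s\le a$ and $3\kappa\le\rho$.
\item[(ii)] Let $v$ be an eigenvalue of $N$ and $v'$ another point of $\PP^1$. For $i=3,4$, the form $\tau_i(e,b(v')e')$ on $\ker b(v)$ is a scalar multiple of $\omega(b(v')e,b(v')e')$.
\end{itemize}
\end{lemma}

\begin{proof}
Both conditions are constructible. The group $GL_4$ acts on $(b_1,\dots,b_4)$ and preserves the equations in \eqref{Q}. A general translate of a point of $Q_{n,\rho}$ lies again in $Q_{n,\rho}$, so it suffices to check the conditions for such a translate.

(i) We have $\dim b_1F=\rho-c$ and $\dim(b_1F+b_2F)=\dim(b_1F+b_3F)=\rho-s$. The last two spaces span $R$ and both contain $b_1F$. Hence $2(\rho-s)\ge\rho+(\rho-c)$, that is, $s\le a$.

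By Lemma \ref{table}, the targets of the blocks $P_p^*$ span an isotropic subspace of $R$, so $\rho\ge2u$. The targets of the blocks $P_1^*$ pair only with those of the blocks $P_0$. So there are at most $s$ blocks $P_1^*$, and $u\ge2\kappa-s$. It follows that $\rho\ge4\kappa-2s$ and $\rho\ge3s+u\ge2\kappa+2s$. Adding these gives $\rho\ge3\kappa$.

(ii) The pencil is a general line in the $3$-dimensional projective space of combinations of $b_1,\dots,b_4$. Its eigenvalues are the points where it meets the reduced locus on which the rank drops. At such a point $v$ this locus is a smooth surface, transversal to the line, along which the rank is locally constant. Hence $b(w)(\ker b(v))\subset b(v)F$ for every $w$ in the tangent plane, and $b_i=\lambda_ib(v')+b(w_i)$ for some scalar $\lambda_i$ and some $w_i$ in that plane. For $e'\in\ker b(v)$, polarizing \eqref{Q} shows that $b(v')e'$ is orthogonal to $b(v)F$. The assertion follows.
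\end{proof}

\medskip\noindent\emph{Step 3: the count without the last equation.}
Fix the numerical type of $N$, that is, the sizes of its blocks and the pattern of coincidences among the eigenvalues. There are finitely many types, and we may assume that Lemma \ref{position}(i) holds. Let $\nu$ be the number of distinct eigenvalues, and let $Y$ be the set of triples $(\omega,b_1,b_2)$ of this type with $\omega\in\Omega(N)$ symplectic. Then
\[
\dim Y-\rho^2\le n^2-\dim\End N+\nu+\dim\Omega(N).
\]

For a point of $Y$, choose a block decomposition. Condition (ii) of Lemma \ref{position} confines the restriction of $\tau_i$ to the sum of the blocks $J_1$ with a given eigenvalue to a space of dimension at most $1$. Let $T_J$ be the subspace defined by these restrictions in the sum of the spaces $T(J_m,J_{m'})$. Let $T\subset T(N)$ be the sum of $T_J$ and all the other summands. On the dense subset of Lemma \ref{position}, the pair $(\tau_3,\tau_4)$ lies in the cone
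\[
Z=\{(\tau,\tau')\in T\times T\mid\omega^{-1}(\tau e,\tau'e)=0\text{ for all }e\in F\},
\]
where $\omega^{-1}$ is the dual symplectic form on $R^\vee$. Since $(p+1-k)_+\le p$ for $k\ge1$, Lemma \ref{table} gives
\begin{equation}\label{theta}
\dim T\le\theta:=(c-1)h+c(t+u)+sy+\dim T_J .
\end{equation}

We now bound $\dim Y-\rho^2+2\theta$. Consider an eigenvalue whose Jordan blocks have sizes $m_i$ with sum $t_v$, and let $\mu$ of them have size $1$. These blocks, and the pairs of them, contribute at most
\[
1-t_v+\sum_{i<j}\min(m_i,m_j)-2\Bigl(\binom\mu2-1\Bigr)_+
\]
to $\nu-\dim\End N+\dim\Omega(N)+2\dim T_J$. We have $\min(m_i,m_j)\le\frac12m_im_j$ unless $m_i=m_j=1$. So the sum is at most $\frac14t_v^2+\frac12\binom\mu2$. Checking the cases $\mu\le1$, $\mu=2$ and $\mu\ge3$ shows that the contribution is at most $\frac14t_v^2$. All eigenvalues together contribute at most $\frac14t^2$.

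By Lemma \ref{table}, the remaining part of $\dim\End N$ is at least
\[
c^2+d+sg+c(t+u)+y(h+t+y)+(y-\kappa)(u-\kappa),
\]
and the remaining part of $\dim\Omega(N)$ is at most
\[
(c-1)h+\tfrac12c^2+c(t+u)-a\kappa .
\]
Using \eqref{nrho}, we obtain
\begin{equation}\label{count}
\dim Y-\rho^2+2\theta\le D-3h-d,
\end{equation}
where
\begin{equation}\label{D}
\begin{aligned}
D={}&n(\rho-c)+(\kappa+2s)(n-\rho+c)+\kappa(u-\kappa-a)\\
&+3ch+2c(t+u)-\tfrac12c^2-sg+\tfrac14t^2 .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 4: the last equation.}
We always have $\dim Z\le2\theta$. To improve this, we restrict and degenerate the bilinear equations of $Z$, as is done for the geometric rank of tensors in \cite{KMZ}.

\begin{lemma}\label{gain}
If $h+u-s\ge\frac12a$, then $\dim Z\le2\theta+3h+d-\frac12ag-\frac18a^2$.
\end{lemma}

\begin{proof}
We may assume $a\ge2$, since otherwise the bound $\dim Z\le2\theta$ suffices. Put $l=\lfloor a/2\rfloor$. For a subspace $U\subset F$, let $R_U=b_1U+b_2U$, and let $N/U$ be the induced pencil $F/U\to R/R_U$.

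Group the $2l$ largest blocks $P_k$ into pairs $(P_{k_i},P_{k_i'})$. For each pair choose nonzero coprime forms $f_i\in S_{k_i-1}$ and $f_i'\in S_{k_i'-1}$. Let $U_0\subset F$ be spanned by the $l$ vectors $(f_i,f_i')$. The maps $(\varphi,\varphi')\mapsto f_i'\varphi-f_i\varphi'$ show that $N/U_0$ is obtained from $N$ by replacing the $i$-th pair with the single block $P_{K_i}$, where $K_i=k_i+k_i'-1$. Put
\[
m_j=\#\{i\mid K_i\ge j\}\le l\qquad(j\ge1).
\]
Fix distinct points $v_0,v_1,\dots$ of $\PP^1$ that are not eigenvalues. We claim that a general subspace $U\subset F$ of dimension $l$ has the following properties.
\begin{itemize}
\item[(a)] $\dim R_U=2l$, and the space of $\tau\in T$ with $\tau U=0$ has dimension at most $\theta-l(\rho-l-1)$.
\item[(b)] There are subspaces $M_j\subset\Ann(R_U+b(v_j)F)$ of dimension $m_j$ such that the map $\bigoplus_jM_j\to F^\vee$, $\psi\mapsto\psi\circ b(v_0)$, is injective.
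\item[(c)] The radical of $\omega|_{R_U}$ has dimension at most $2$.
\end{itemize}

By semicontinuity, it is enough to check (a) for $U_0$. If $\tau U_0=0$, then $\tau$ also vanishes on $F\times R_{U_0}$, so it comes from $T(N/U_0)$. Passing from $N$ to $N/U_0$ lowers $c$ and $h$ by $l$ and leaves the other terms of \eqref{theta} unchanged. So it lowers $\theta$ by $l(\rho-l-1)$. This proves (a).

For $U_0$, property (b) holds if $M_j$ is spanned by the evaluations at $v_j$ on the blocks $P_{K_i}$ with $K_i\ge j$. The spaces $\Ann(R_U+b(v_j)F)$ have the least possible dimension $c-l$ at $U_0$, so they form vector bundles near $U_0$. Hence (b) holds for general $U$.

For (c), call $U'\subset F$ \emph{good} if $\omega|_{R_{U'}}$ has rank $2\dim U'$. This is an open condition, and $U'=0$ is good. It suffices to find a good subspace of dimension $l-1$ or $l$. So suppose that a general $U'$ of dimension $j\le l-2$ is good; we enlarge it by one or two vectors. Comparing with the subspace built as above from $j$ of the pairs, we see that every $b(v)$, $v\in\PP^1$, has rank at least $h+u-j>s$ on $N/U'$. Let $\bar b(v)$ be the composition of $b(v)$ with the orthogonal projection of $R$ onto $R_{U'}^\perp$.

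If $\omega(\bar b_1e,\bar b_2e)\ne0$ for some $e$, then $U'+\kk e$ is good. Otherwise all the binary forms
\[
\beta_{e,e'}(v,v')=\omega(\bar b(v)e,\bar b(v')e')
\]
are symmetric. If one of them is nondegenerate, then $U'+\kk e+\kk e'$ is good. Suppose that all are degenerate. They depend bilinearly on $(e,e')$, and the cone of degenerate binary quadratic forms contains no plane. So they are all proportional, and they have a common null vector $v$. Then $\bar b(v)F$ is orthogonal to $b_1F+b_2F$, which has codimension $s$. This contradicts $\rk\bar b(v)>s$, and (c) follows.

Fix a general $U$, and put $M=\bigoplus_jM_j\subset\Ann R_U$. Consider the map
\[
\pi:T\to\Hom(U,M^\vee),\qquad\pi(\tau)(e)=\omega^{-1}(\tau e,\cdot)|_M .
\]
It factors through the space $T_U$ of pairings $\beta$ on $U\times R$ with $\beta(e,b_1e)=\beta(e,b_2e)=0$ for all $e\in U$. This space has dimension $l(\rho-l-1)$. By (a), the cokernel of $T\to T_U$ has dimension at most $\theta-\dim T$. Moreover $T_U$ contains $\Hom(U,\Ann R_U)$, and by (c) the cokernel of $\Ann R_U\to M^\vee$ has dimension at most $2$. Therefore the cokernel of $\pi$ has dimension
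\[
\varepsilon\le\theta-\dim T+2l .
\]

For $f\in F$, define $f_j\in M_j^\vee$ by $f_j(\psi)=\psi(b(v_0)f)$. By (b), the map $f\mapsto(f_j)$ is onto $\bigoplus_jM_j^\vee$. Skew maps $\xi_j:M_j^\vee\to M_j$ define a map $\tau:f\mapsto\sum_j\xi_j(f_j)$. The $j$-th term of $\tau f$ kills $b(v_0)f$ and $b(v_j)f$, so $\tau\in T(N)$. The space $M$ kills the targets of the Jordan blocks, so $\tau\in T$. Also $\tau U=0$. We obtain a subspace $T_1\cong\bigoplus_j\wedge^2M_j$ of $\ker\pi$. Let $T_2$ be a complement of $\ker\pi$ in $T$.

By (C1), it suffices to bound from below the codimension of $Z\cap(T_1\oplus T_2)^2$ in $(T_1\oplus T_2)^2$. We keep only the polarized equations
\[
\omega^{-1}(\tau e,\tau'f)=\omega^{-1}(\tau'e,\tau f),\qquad e\in U,\ f\in F.
\]
Each is the sum of a part that is bilinear on $T_1^2\times T_2^2$ and a part that depends only on $T_2^2$. By rescaling $T_1$ and applying (C2), we may drop the second part. Write $\pi(\tau)=(\eta_j)$ with $\eta_j\in\Hom(U,M_j^\vee)$, and use primes for the components of $\tau'$. The equations become
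\begin{equation}\label{split}
\xi_j'\eta_j=\xi_j\eta_j'\qquad(j\ge1).
\end{equation}

Let $\eta_j,\eta_j'$ be arbitrary for the moment. The pairs $(\xi_j,\xi_j')$ whose images span a space of dimension $k$ form a set of dimension at most $k(m_j-k)+k(k-1)=k(m_j-1)$. For such a pair, \eqref{split} imposes $kl\ge k(m_j-1)$ conditions on $(\eta_j,\eta_j')$. So the $j$-th equation defines a set of codimension at least $m_j(m_j-1)$. Restricting $(\eta_j)$ and $(\eta_j')$ to $\im\pi$ lowers the total codimension by at most $2\varepsilon$. Thus
\begin{equation}\label{Zbound}
\dim Z\le2\theta+4l-\gamma,\qquad\gamma:=\sum_jm_j(m_j-1)=(l-1)\sum_iK_i-\sum_{i<j}|K_i-K_j| .
\end{equation}

It remains to estimate $\gamma$. The number $2|K_i-K_j|$ is at most the sum of the four differences $|k-k'|$ with $k\in\{k_i,k_i'\}$ and $k'\in\{k_j,k_j'\}$. We have $|k-k'|\le2\Delta(k,k')$ unless $|k-k'|=1$. Among $2l$ integers, at most $l^2$ pairs have opposite parity. Hence
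\[
\sum_{i<j}|K_i-K_j|\le d+\tfrac12l^2 .
\]
Next, $\sum_iK_i=l+g'$ with $2lg/a\le g'\le g$, because we chose the largest blocks. Since $\frac12(a-1)\le l\le\frac12a$, we get
\[
\gamma+d\ge(l-1)g'+\tfrac12l^2-l\ge\bigl(\tfrac12a-2\bigr)g+\tfrac18a^2-\tfrac34a .
\]
Substituting this into \eqref{Zbound}, and using $4l+2g+\frac34a\le3h$, proves the lemma.
\end{proof}

\medskip\noindent\emph{Step 5: the final inequality.}
We must show that $\dim Y-\rho^2+\dim Z<\frac{15}{11}n\rho$. The expression \eqref{D} is affine in $n$. By Lemma \ref{position}(i), its slope is $\rho+\kappa+s-a\le\frac43\rho<\frac{15}{11}\rho$. As $n\ge\frac{11}{14}\rho$, the number $14(\frac{15}{11}n\rho-D)$ is at least the value $\Theta$ obtained by substituting $\frac{11}{14}\rho$ for $n$. Put $w=g+t+u$, so that $\rho=w+2a+s$. Expanding gives
\[
\Theta=4w^2-(a+3s)w+3a^2+5as-14ag-\tfrac72t^2+\kappa(3w+6a-11s-14u+14\kappa).
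\]
Since $w\ge u$, the last term is at least
\begin{equation}\label{kappa}
14\kappa^2-\kappa(11u+11s-6a).
\end{equation}

\smallskip\noindent\emph{Case 1: $h+u-s\ge\frac12a$.} By \eqref{count} and Lemma \ref{gain}, it suffices to show that $\Theta'=\Theta+7ag+\frac74a^2$ is positive. This expression is affine in $s$, so we need only check the values $s=0$ and $s=a$. Put
\[
\Gamma=4w^2-\tfrac72t^2-\tfrac94u^2=4g^2+\tfrac12t^2+\tfrac74u^2+8(gt+gu+tu).
\]
For $s=0$, \eqref{kappa} is at least $-\frac{121}{56}u^2\ge-\frac94u^2$. With $L=8g+t+u$, a comparison of coefficients gives $\Gamma\ge L^2/16$. Hence
\[
\Theta'\ge\Gamma-aL+\tfrac{19}4a^2\ge\tfrac1{16}(L-8a)^2+\tfrac34a^2 .
\]
For $s=a$, \eqref{kappa} is at least $-\frac1{56}(11u+5a)^2\ge-\frac94u^2-2au-\frac12a^2$. With $L=11g+4t+6u$, we have $\Gamma\ge L^2/36$. Hence
\[
\Theta'\ge\Gamma-aL+\tfrac{37}4a^2\ge\tfrac1{36}(L-18a)^2+\tfrac14a^2 .
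\]
Both lower bounds are positive, because $\rho>0$ excludes $a=w=0$.

\smallskip\noindent\emph{Case 2: $h+u-s<\frac12a$.} Put $x=g+u$. Then $0\le x<s-\frac12a\le\frac12a$. In particular $h\ge a>0$. By \eqref{count} and the bound $\dim Z\le2\theta$, it therefore suffices to show that $\Theta\ge0$. As $\kappa\le u\le\frac12a$, \eqref{kappa} is at least $-14au$. Using $w=x+t$, we find
\begin{align*}
\Theta&\ge4w^2-(a+3s)w+3a^2+5as-14ax-\tfrac72t^2\\
&=\tfrac12(t+8x-a-3s)^2+7x(3s-a-4x)+\tfrac12(a-s)(5a+9s).
\end{align*}
All three terms are nonnegative, since $3s-a-4x>a-s\ge0$.

This completes the proof of Theorem \ref{estimate}, and with it the proof of Theorem \ref{main}.\qed

\end{document}
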